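\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ov}{\overline}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Graphs of abelian groups: subgroup growth and largeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the fundamental group of a finite graph of finitely generated abelian groups. We show that either $G$ has polynomial subgroup growth, or $G$ is large and has $n!^{\alpha+o(1)}$ subgroups of index at most $n$. We give a formula for $\alpha>0$, and an algorithm which tells the two cases apart. If $G$ is a large generalized Baumslag-Solitar group, of any rank, we show that almost all its subgroups of index $n$ come from a single virtually free quotient, and that $\alpha$ is a rational number which may be computed.
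\end{abstract}

\section{Introduction and statement of results}

Our subject is the number of finite index subgroups in the fundamental group $G$ of a finite graph $\Gamma$ of finitely generated abelian groups. We write $a_n(G)$ for the number of subgroups of index $n$, and $s_n(G)$ for the number of those of index at most $n$. When all vertex and edge groups are $\Z^d$, one calls $G$ a generalized Baumslag-Solitar group of rank $d$, or a GBS$_d$ group (a GBS group if $d=1$). Baumslag-Solitar groups and torus knot groups are GBS groups, and the non-biautomatic CAT(0) groups of \cite{LM} include GBS$_2$ groups.

The subgroup growth is known for two families of GBS groups. Baumslag-Solitar groups were treated by Gelman \cite{Ge} (for coprime parameters) and Kelley \cite{Ke}, and the groups $\langle x_1,\dots,x_k\mid x_1^{p_1}=\dots=x_k^{p_k}\rangle$ by Baker and Petri \cite{BP}. In both families, superpolynomial growth is accounted for by a quotient which is a free product of cyclic groups, so that M\"uller's asymptotics \cite{Mu} apply. Graphs of finite groups were studied by Schlage-Puchta \cite{SP}, who showed that their growth exponent is the value of a rational linear program.

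We determine the growth for an arbitrary graph of abelian groups. This includes deciding which of these groups are large, i.e.\ virtually map onto the free group $F_2$. Large GBS groups were classified by Mecham \cite{Me} and Levitt \cite{Le}, and \cite{Me} contains partial results for other abelian vertex groups.

Before defining the relevant invariant, we look at two examples. The group $G_1=\langle a,t\mid [a,tat^{-1}]=1\rangle$ is an HNN extension of $\Z^2$ over $\Z$. To make it act on $n$ points, split them into two halves, let $a$ be any permutation of the first half, and let $t$ be any permutation exchanging the halves. This gives roughly $n!^{3/2}$ actions, which suggests $n!^{1/2}$ subgroups. The exponent $1/2$ turns out to be correct (Example \ref{tub}).

The GBS group $G_2=\langle a,b,c,t\mid a^3=b^5,\ b^2=c^3,\ tc^5t^{-1}=a^2\rangle$, taken from \cite{Le}, maps onto several graphs of finite cyclic groups. The most negative of their Euler characteristics is $-14/15$, and the known cases might lead one to expect the exponent $14/15$. In fact the exponent is $59/60$ (Example \ref{tri}). As for $G_1$, it is achieved by actions in which a vertex group has several types of orbits, each in positive proportion.

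In general, let $T$ be the Bass-Serre tree of $\Gamma$. For $H\subset G$ of finite index, let $\beta(H)$ be the first Betti number of the finite graph $H\backslash T$, and define
$$\alpha(G)=\sup_H\frac{\beta(H)-1}{[G:H]}.$$

\begin{thm}[Theorems \ref{expo} and \ref{poly}]\label{main1}
Let $G$ be the fundamental group of a finite graph of finitely generated abelian groups. If $G$ is not large, $s_n(G)$ is bounded by a polynomial. If $G$ is large, then $\alpha(G)>0$ and $s_n(G)=n!^{\alpha(G)+o(1)}$.
\end{thm}

The formula for the exponent holds as soon as the vertex groups have less than factorial subgroup growth. In the abelian case, the alternative is effective:

\begin{thm}[Theorem \ref{large}]\label{main2}
There is an algorithm which decides whether the fundamental group of a finite graph of finitely generated abelian groups is large.
\end{thm}

The criterion is explicit. For instance, the HNN extension of $\Z^d$ defined by two non-singular integer matrices $A,B$ is large if and only if some prime divides all the coefficients of $\det(tA-B)$.

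For GBS$_d$ groups we count the subgroups of each index, and with greater precision.

\begin{thm}[Theorem \ref{sharp}]\label{main3}
Let $G$ be a large GBS$_d$ group. Then $\alpha=\alpha(G)$ is rational, and $a_n(G)=n!^{\alpha}e^{O(n)}$ as $n\to\infty$. Moreover:
\begin{itemize}
\item $G$ has a virtually free quotient $\ov G$ such that $a_n(G)/a_n(\ov G)\to1$;
\item if $H$ is a uniformly random subgroup of index $n$, and $b_1(H)$ is its first Betti number, then $b_1(H)/n$ converges to $\alpha$ in probability.
\end{itemize}
\end{thm}

The existence of $\ov G$ is closely related to the theorem of Caprace, Kropholler, Reid and Wesolek on profinite closures of commensurated subgroups \cite{CKRW}. Our estimate for the subgroups which do not come from $\ov G$ follows Kelley's \cite{Ke}. To use it we need a lower bound for $a_n(\ov G)$ at \emph{every} large $n$, and we obtain one by surgery on finite $\ov G$-sets.

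\begin{thm}[Theorem \ref{algo} and Proposition \ref{weights}]\label{main4}
One may compute $\alpha(G)$ for any large GBS$_d$ group $G$. If $d=1$, the quotient $\ov G$ is obtained from the labels of $\Gamma$ by an explicit sequence of divisions.
\end{thm}

These divisions use the plateaux of \cite{Le}. When $\ov G$ is a free product of cyclic groups, we get an explicit equivalent for $a_n(G)$, which contains those of \cite{Ke} and \cite{BP} (Corollary \ref{equiv}). We also extend Gelman's exact formula to the GBS groups which are not large, as suggested in \cite{Le} (Proposition \ref{gel}).

We do not know whether $\alpha(G)$ is always rational when some edge groups have infinite index. In that case the supremum need not be attained, as $G_1$ shows.

\section{Preliminaries}\label{prel}

See \cite{Se} for graphs of groups and \cite{LS} for subgroup growth.

Throughout, $\Gamma$ is a finite connected graph of groups with finitely generated vertex groups, $G$ is its fundamental group, and $T$ is its Bass-Serre tree. An oriented edge $e$ has an origin $o(e)$ and an opposite $\bar e$, and we regard $G_e$ as a subgroup of both $G_{o(e)}$ and $G_{o(\bar e)}$. We let $V$ be the set of vertices, and $E$ a set containing one orientation of each edge. We call $\Gamma$ \emph{minimal} if $G_e\ne G_{o(e)}$ whenever $o(e)$ is terminal (has valence one). One makes $\Gamma$ minimal, without changing $G$, by deleting terminal vertices.

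It is convenient to describe a $G$-set $X$ as a family of $G_v$-sets $X_v$, for $v\in V$, together with isomorphisms of $G_e$-sets $f_e:X_{o(e)}\to X_{o(\bar e)}$, for $e\in E$. The maps $f_e$ along a maximal subtree identify all the $X_v$'s with $X$, and the others give the action of the stable letters.

\begin{dfn}[the graph $\Gamma_X$, $\delta(X)$]
Let $X$ be a finite $G$-set. The vertices of $\Gamma_X$ over $v$ are the $G_v$-orbits in $X_v$. Its edges over $e\in E$ are the $G_e$-orbits $O\subset X_{o(e)}$; such an edge joins the vertex containing $O$ to the vertex containing $f_e(O)$. We let $\delta(X)$ be the number of edges of $\Gamma_X$ minus its number of vertices.
\end{dfn}

The components of $\Gamma_X$ correspond to the $G$-orbits, and $\Gamma_{G/H}=H\backslash T$. Thus $\delta(G/H)=\beta(H)-1$, and $\alpha(G)$ is also the supremum of $\delta(X)/|X|$ over all non-empty finite $G$-sets. Recall that $H$ maps onto the free group $\pi_1(H\backslash T)$, with kernel generated by the elements of $H$ which fix a vertex.

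Now suppose that the vertex groups are abelian. A \emph{compatible family} $\cn$ is a choice of finite index subgroups $N_v\subset G_v$ such that $N_{o(e)}\cap G_e=N_{o(\bar e)}\cap G_e$ for all $e$. It defines a graph of finite abelian groups, with vertex groups $G_v/N_v$. The fundamental group $G_\cn$ of this graph is a virtually free quotient of $G$, and we denote its Bass-Serre tree by $T_\cn$. The \emph{local index} of an oriented edge $e$ with origin $v$ is
$$i_\cn(e)=[G_v:G_eN_v].$$
A vertex of $T_\cn$ over $v$ has valence $\sum_{o(e)=v}i_\cn(e)$.

The intersection of two compatible families is compatible, and local indices can only increase when $\cn$ gets smaller. A normal subgroup $N\subset G$ of finite index gives the compatible family $(N\cap G_v)$. So any finite collection of finite index subgroups of $G$ comes from a single $G_\cn$, in the sense that its members are preimages of subgroups of $G_\cn$. The graph $\Gamma_X$ of a $G_\cn$-set is the same whether we compute it for $G$ or for $G_\cn$.

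We shall use three standard estimates.

\begin{lem}\label{std}
\begin{enumerate}
\item $a_m(F_b)\ge m!^{b-1}$ for $b\ge1$.
\item Let $K$ be a normal subgroup of a group $L$, and let $Q=L/K$. If every subgroup of index $j$ in $Q$ is generated by $r_j$ elements, then
$$a_n(L)\le\sum_{k\mid n}a_k(K)\,a_{n/k}(Q)\,k^{r_{n/k}}.$$
\item $a_k(K)\le k^d$ if $K$ is abelian and generated by $d$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
A subgroup of index $m$ is the stabilizer of $1$ in exactly $(m-1)!$ transitive actions on $\{1,\dots,m\}$. For 1, count the actions in which the first generator is an $m$-cycle. For 2, note that $H\subset L$ is determined by $H\cap K$, by its image in $Q$, and by the coset of $H\cap K$ which it contains over each generator of that image. Assertion 3 follows by induction from 2, applied to $\Z\subset\Z^d$.
\end{proof}

\section{The growth exponent}

In this section the vertex groups need not be abelian. We only assume that they are \emph{thin}, meaning that $\log s_n(G_v)=o(n\log n)$. Finitely generated abelian groups are thin by Lemma \ref{std}.

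\begin{prop}\label{upper}
Given $\varepsilon>0$, there exists $C$ such that, for all $n\ge 1$ and all real $\Delta$, at most $C^nn^{\Delta+\varepsilon n}$ subgroups $H\subset G$ of index $n$ satisfy $\beta(H)-1\le\Delta$. If the vertex groups are finite, this also holds with $\varepsilon=0$.
\end{prop}

\begin{proof}
We count the data $(X_v,f_e)$ in which each $X_v$ is the set $\{1,\dots,n\}$. Every action of $G$ on $\{1,\dots,n\}$ arises from $n!^{|V|-1}$ such data. An isomorphism class of $G_v$-sets $X_v$ is realized by $n!/|\Aut(X_v)|$ actions, and $\delta(X)$ only depends on these classes. The number of subgroups to be bounded is therefore at most
\begin{equation}\label{sum}
n\sum\frac{\prod_{e\in E}I_e}{\prod_{v\in V}|\Aut(X_v)|}.
\end{equation}
Here $I_e$ is the number of $G_e$-isomorphisms $X_{o(e)}\to X_{o(\bar e)}$, and the sum is over the families of isomorphism classes which occur in some $X$ with $\delta(X)\le \Delta$.

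Let $\eta=\varepsilon/(2|V|)$, and let $\omega_v$, $\omega_e$ be the numbers of orbits of $G_v$, $G_e$.

$\bullet$ An isomorphism is determined by the image of one point in each orbit, so $I_e\le n^{\omega_e}$.

$\bullet$ The group $G_v$ has finitely many transitive actions of degree at most $1/\eta$ up to isomorphism, say $c$. If they occur in $X_v$ with multiplicities $m_1,\dots,m_c$, then $|\Aut(X_v)|\ge\prod m_i!$ and $\sum m_i\ge\omega_v-\eta n$. Since $m!\ge n^me^{-n}$ for all $m\ge0$, we get $|\Aut(X_v)|\ge n^{\omega_v-\eta n}e^{-cn}$.

$\bullet$ By thinness, there is $C_1\ge1$ such that $a_k(G_v)\le C_1k^{\eta k}$ for all $k$. A $G_v$-set of size $n$ is specified by a partition of $n$ and a subgroup for each part. So there are at most $(2C_1)^nn^{\eta n}$ isomorphism classes.

As $\sum\omega_e-\sum\omega_v=\delta(X)\le\Delta$, these three bounds give the result. If $G_v$ is finite, it has finitely many transitive actions in all, and the last two bounds hold with $\eta=0$.
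\end{proof}

\begin{thm}\label{expo}
If the vertex groups are thin, then
$$\lim_{n\to\infty}\frac{\log s_n(G)}{n\log n}=\max(\alpha(G),0).$$
The group $G$ is large if and only if $\alpha(G)>0$.
\end{thm}

\begin{proof}
The upper bound is Proposition \ref{upper} with $\Delta=\alpha(G)n$. If a subgroup of index $k$ maps onto $F_b$, with $b\ge1$, then $s_n(G)\ge\lfloor n/k\rfloor!^{\,b-1}$ by Lemma \ref{std}. Taking $b=\beta(H)$ gives the lower bound. Taking $b=2$ shows that the limit is positive when $G$ is large. Conversely, if $\alpha(G)>0$, some $H$ has $\beta(H)\ge2$ and maps onto $F_2$.
\end{proof}

\begin{example}\label{tub}
Write $G_1=\langle a,b,t\mid [a,b]=1,\ tat^{-1}=b\rangle$. For a point $x$ of a finite $G_1$-set $X$, let $1/u_x$ and $1/w_x$ be the sizes of its orbits under $a$ and $b$. Its orbit under $\langle a,b\rangle$ has size at most $1/(u_xw_x)$, and the number of edges of $\Gamma_X$ is $\sum u_x=\sum w_x$. Therefore
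$$\delta(X)\le\sum_{x\in X}\Bigl(\frac{u_x+w_x}2-u_xw_x\Bigr)<\frac{|X|}2,$$
because $u_x,w_x\in(0,1]$. On the other hand, let $a$ and $b$ be disjoint $q$-cycles on $2q$ points, conjugated by $t$. Then $\delta(X)=q-1$. So $\alpha(G_1)=1/2$, and the supremum is not attained.
\end{example}

\section{Largeness}

From now on the vertex groups are abelian, and each is generated by $d$ elements.

\begin{thm}\label{poly}
If $G$ is not large, then $a_n(G)\le2n^{d+3}$ for all $n$.
\end{thm}

\begin{proof}
Choose $\cn$ so that all subgroups of index $n$ come from $G_\cn$. This group is virtually free and not large, so it is finite or virtually $\Z$. It thus has a finite normal subgroup $K$ with quotient $Q$ trivial, infinite cyclic, or infinite dihedral. Being finite, $K$ fixes a vertex of $T_\cn$, so it is abelian and generated by $d$ elements. Subgroups of $Q$ are generated by two elements, and $a_j(Q)\le j+1$. Lemma \ref{std} gives $a_n(G)\le\sum_{k\mid n}k^{d+2}(n/k+1)\le2n^{d+3}$.
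\end{proof}

This completes the proof of Theorem \ref{main1}. We now decide which case occurs.

\begin{dfn}[Alexander module]
Suppose that $\Gamma$ is homeomorphic to a circle, and let $G\to\Z=\langle t\rangle$ be the map to the fundamental group of that circle. The \emph{Alexander module} $\ca$ is the abelianization of its kernel, viewed as a $\Z[t^{\pm1}]$-module.
\end{dfn}

The kernel is the fundamental group of the line of groups which covers $\Gamma$. So $\ca$ is the cokernel of the map
\begin{equation}\label{pres}
\bigoplus_{e\in E}G_e\otimes\Z[t^{\pm1}]\longrightarrow\bigoplus_{v\in V}G_v\otimes\Z[t^{\pm1}]
\end{equation}
given on each $G_e$ by the difference of its two inclusions, where for one of the edges the second inclusion is multiplied by $t$.

\begin{lem}\label{circle}
If $\Gamma$ is a circle, the following are equivalent:
\begin{enumerate}
\item $G$ is large;
\item some compatible family has a local index greater than $1$;
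\item $\ca/p\ca$ is infinite for some prime $p$.
\end{enumerate}
\end{lem}

The implication $3\Rightarrow1$ is a case of Howie's largeness criterion \cite{Ho}. Here it also follows from Theorem \ref{poly}.

\begin{proof}
$1\Rightarrow2$. If all local indices are $1$, each $T_\cn$ is a line. Then $\beta(H)\le1$ for every $H$, and $G$ is not large by Theorem \ref{expo}.

$2\Rightarrow3$. Suppose $i_\cn(e)>1$, and orient the circle as $e$ is. Denote by $A_v$, $A_{e'}$ the finite vertex and edge groups defined by $\cn$. The ratio $\prod|A_v|/\prod|A_{e'}|$ is the product of the local indices of the positively oriented edges, so it is divisible by some prime $p$.

Let $\ca'$ be the cokernel of (\ref{pres}) when each group is replaced by the $p$-primary part of $A_v$ or $A_{e'}$. It is a quotient of $\ca$. Comparing the orders of the source and the target modulo $t^n-1$, we see that $\ca'/(t^n-1)\ca'$ has at least $p^n$ elements. So $\ca'$ is infinite. It is killed by a power of $p$, and each $p^i\ca'/p^{i+1}\ca'$ is a quotient of $\ca/p\ca$. Hence $\ca/p\ca$ is infinite.

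$3\Rightarrow1$. An infinite finitely generated module over the principal ideal domain $\F_p[t^{\pm1}]$ maps onto $\F_p[t^{\pm1}]$. The preimage of $n\Z$ in $G$ maps onto $\ca/(t^n-1)\ca$, hence onto $\F_p^n$. This gives $a_{pn}(G)\ge p^{n-1}$ for all $n$, and $G$ is large by Theorem \ref{poly}.
\end{proof}

\begin{thm}\label{large}
Let $\Gamma$ be a minimal graph of finitely generated abelian groups. Then $G$ is large, except precisely in the following cases:
\begin{enumerate}
\item $\Gamma$ is a point;
\item $\Gamma$ is a circle, and $\ca/p\ca$ is finite for every prime $p$;
\item $\Gamma$ is a segment, the edge group has index $2$ at both terminal vertices, and the circle of groups which is its double cover branched over these two vertices is as in 2.
\end{enumerate}
These conditions may be checked algorithmically.
\end{thm}

\begin{proof}
Assume that $\Gamma$ is not a point. Killing all edge groups and all non-terminal vertex groups maps $G$ onto the free product of the free group $\pi_1(\Gamma)$ with one non-trivial abelian group $G_v/G_e$ for each terminal vertex $v$. This free product is large unless it is $\Z$ or $\Z/2\Z*\Z/2\Z$.

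In the first case $\Gamma$ is a circle, and Lemma \ref{circle} applies. In the second case $\Gamma$ is a segment with both indices equal to $2$. The preimage in $G$ of the infinite cyclic subgroup of index $2$ is then represented by the branched double cover, and it is large if and only if $G$ is.

To check condition 2, use (\ref{pres}) to write a presentation matrix of $\ca$, on $r$ generators say. The module $\ca/p\ca$ is infinite if and only if all $r\times r$ minors vanish modulo $p$. So condition 2 says that the coefficients of these minors generate the unit ideal of $\Z$.
\end{proof}

\begin{example}
For the group
$$\langle a,b,t\mid [a,b]=1,\ ta^2b^{-1}t^{-1}=a^2b,\ tab^2t^{-1}=a^{-1}b^2\rangle$$
of \cite{LM}, the only minor is $5t^2-6t+5$. This group thus has polynomial subgroup growth.
\end{example}

\section{Edge groups of finite index}

The goal of this section is the following result, which contains Theorem \ref{main3}.

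\begin{thm}\label{sharp}
Let $\Gamma$ be a finite graph of finitely generated abelian groups, in which each edge group has finite index in the adjacent vertex groups. Suppose that $G$ is large. Then $\alpha=\alpha(G)$ is rational, and $G$ has a virtually free quotient $\ov G$ such that, as $n\to\infty$,
$$a_n(G)\sim a_n(\ov G)=n!^{\alpha}e^{O(n)}.$$
For each $\varepsilon>0$, the proportion of subgroups $H$ of index $n$ with $|b_1(H)-\alpha n|>\varepsilon n$ tends to $0$.
\end{thm}

We may assume that $\Gamma$ is minimal.

\subsection{The virtually free quotient}\label{quot}

\begin{dfn}[saturated family]
A compatible family $\cn$ is \emph{saturated} if $i_\cn(e)\ge i_{\cn'}(e)$ for every compatible family $\cn'$ and every oriented edge $e$.
\end{dfn}

Local indices are bounded by $[G_{o(e)}:G_e]$, so taking a finite intersection produces a saturated family $\cn$. Every compatible $\cn'\subset\cn$ is also saturated. The natural map $T_{\cn'}\to T_\cn$ is then locally surjective and preserves valences, so it is an isomorphism.

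Thus $\ov T=T_\cn$ does not depend on the saturated family $\cn$. We define $\ov G$ as the image of $G$ in $\Aut(\ov T)$. It is the fundamental group of a graph of finite abelian groups, with the same underlying graph as $\Gamma$.

\begin{lem}\label{bar}
Let $\cn$ be saturated.
\begin{enumerate}
\item The tree $\ov T$ has no terminal vertex.
\item $\alpha(G)=\alpha(G_\cn)=\alpha(\ov G)$.
\item There exists $r$ such that, for all $n$,
$$0\le a_n(G)-a_n(\ov G)\le n^d\,2^{rn}\sum_{k\mid n,\ k\ge2}a_{n/k}(\ov G).$$
\end{enumerate}
\end{lem}

\begin{proof}
A terminal vertex of $\ov T$ can only lie over a terminal vertex $v=o(e)$ of $\Gamma$. The family with $N_v=G_e$, and $N_w=G_w$ for $w\ne v$, is compatible. Its local index at $e$ is at least $2$ by minimality. This proves 1.

Pulling back subgroups gives $\alpha(\ov G)\le\alpha(G_\cn)\le\alpha(G)$. Conversely, let $H\subset G$ have finite index and $\beta(H)\ge2$. It comes from some $G_{\cn'}$ with $\cn'\subset\cn$. If $\ov H$ is its image in $\ov G$, we have $H\backslash T=H\backslash T_{\cn'}=\ov H\backslash\ov T$ and $[\ov G:\ov H]\le[G:H]$. Since $\alpha(G)>0$, this proves 2.

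For 3, choose $\cn'\subset\cn$ so that all subgroups of index $n$ come from $G_{\cn'}$. The kernel of $G_{\cn'}\to\ov G$ acts trivially on $T_{\cn'}$, so it is abelian and generated by $d$ elements. If $\ov G$ is generated by $r$ elements, its subgroups of index $j$ are generated by $rj$ elements. Now apply Lemma \ref{std}, noting that the term $k=1$ is $a_n(\ov G)$ and that $k^{1/k}\le2$.
\end{proof}

The exponent of a graph of finite groups is given by a linear program \cite{SP}. We need the following form of this fact. The variable $x_{v,F}$ stands for the proportion of points whose stabilizer in $G_v$ is $F$.

\begin{lem}\label{lp}
Suppose that the vertex groups of $\Gamma$ are finite and abelian. Consider real numbers $x_{v,F}\ge0$ and $y_{e,L}$, indexed by the subgroups $F\subset G_v$ and $L\subset G_e$, which satisfy
$$\sum_Fx_{v,F}=1,\qquad y_{e,L}=\sum_{F\cap G_e=L}x_{o(e),F}=\sum_{F\cap G_e=L}x_{o(\bar e),F}.$$
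Then $\alpha(G)$ is the maximum of
$$\sum_{e\in E}\sum_L\frac{y_{e,L}}{[G_e:L]}-\sum_{v\in V}\sum_F\frac{x_{v,F}}{[G_v:F]}.$$
It is rational, and it equals $\delta(X_0)/|X_0|$ for some transitive $G$-set $X_0$.
\end{lem}

\begin{proof}
A finite $G$-set $X$ gives a solution with value $\delta(X)/|X|$. The solutions form a non-empty compact rational polytope, so the maximum is attained at a rational point. After clearing denominators, this point defines $G_v$-sets $X_v$ of a common size. For each $L$, the $G_e$-sets $X_{o(e)}$ and $X_{o(\bar e)}$ have the same number of points with stabilizer $L$, so they are isomorphic. Choosing isomorphisms $f_e$ gives a $G$-set which realizes the maximum, and one of its orbits does too.
\end{proof}

\subsection{Subgroups of every large index}

The set $X_0$ provides many subgroups whose index is a multiple of $|X_0|$. In view of Lemma \ref{bar}, we must get as many in the other congruence classes. In this subsection we work with $\ov G$ only, and we write $G,T$ for $\ov G,\ov T$. So $G$ acts faithfully on $T$ with finite abelian stabilizers, $T$ has no terminal vertex, and $\alpha=\alpha(G)>0$.

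\begin{prop}\label{lower}
There exists $C$ such that $a_n(G)\ge C^{-n}n^{\alpha n}$ for all large $n$.
\end{prop}

The idea is to connect a large $G$-set to a few one-point $G$-sets, by cutting edges and regluing them. Only edges with the same stabilizer may be reglued, so we have to build a $G$-set in which all the required stabilizers occur.

\begin{dfn}[type, switch]
The \emph{type} of an edge of $\Gamma_X$ over $e$ is the stabilizer in $G_e$ of its points. The edge is \emph{free} if its type is trivial.

Let $x,x'\in X_{o(e)}$ belong to distinct edges over $e$ of the same type. Let $\sigma$ be the involution exchanging $gx$ and $gx'$ for all $g\in G_e$, and fixing the other points. To \emph{switch} the two edges is to replace $f_e$ by $f_e\circ\sigma$.
\end{dfn}

A switch produces a new $G$-set of the same size. In the graph it exchanges the terminal endpoints of the two edges, and it changes no type. It is determined by $e$ and $(x,x')$, and repeating it restores $X$.

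\begin{lem}\label{adapt}
Let $e,e_0\in E$, and let $F$ be a subgroup of $G_e$. There is a finite transitive $G$-set $Y$ whose graph has three distinct edges $\epsilon,\epsilon^+,\epsilon^-$ such that:
\begin{itemize}
\item $\epsilon$ lies over $e$ and has type $F$;
\item $\epsilon^+$ and $\epsilon^-$ lie over $e_0$ and are free;
\item each component of $\Gamma_Y\setminus\epsilon$ contains $\epsilon^+$ or $\epsilon^-$.
\end{itemize}
\end{lem}

\begin{proof}
Call half-tree a component of the complement of an open edge of $T$. Since $T$ has no terminal vertex, a half-tree contains balls of arbitrarily large radius. A large enough ball contains an edge over $e_0$. It is also fixed pointwise by no non-trivial element, because the action is faithful, with finite stabilizers and finitely many orbits of vertices.

Let $\tilde e$ be the lift of $e$ with stabilizer $G_e$, and let $B$ be a half-tree not containing $\tilde e$. A non-trivial $g\in F$ moves some vertex $u\in B$. As $g$ fixes $\tilde e$, it moves every vertex of the half-tree $B'\subset B$ formed by $u$ and the points which $u$ separates from $\tilde e$. Repeating this for all non-trivial elements of $F$, we find on each side of $\tilde e$ an edge $\tilde e^\pm$ over $e_0$ whose stabilizer meets $F$ trivially.

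Let $S$ be the segment with extreme edges $\tilde e^-$ and $\tilde e^+$. Only finitely many elements of $G$ send an edge of $S$ to an edge of $S$. Since $G$ is residually finite, there is a normal subgroup $N$ of finite index such that those of them which belong to $H=NF$ belong to $F$.

Let $Y=G/H$, and let $\epsilon,\epsilon^\pm$ be the images of $\tilde e,\tilde e^\pm$ in $H\backslash T$. They have the required types. The group $F$ fixes $\tilde e$ and preserves each of its sides, so $\epsilon^+\ne\epsilon^-$, and no edge of $S$ other than $\tilde e$ maps to $\epsilon$. Projecting the two halves of $S$, we see that each endpoint of $\epsilon$ is joined to $\epsilon^+$ or $\epsilon^-$ in $\Gamma_Y\setminus\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $X_0=G/H_0$ be given by Lemma \ref{lp}. Put $D=|X_0|$ and $b=\beta(H_0)$, so that $b-1=\alpha D$. Fix an edge $e\in E$, and let $F_0=H_0\cap G_e$.

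$\bullet$ We first construct a finite $G$-set $W$ with edges $\epsilon_0,\dots,\epsilon_{D-1}$ over $e$, such that $\epsilon_0$ has type $F_0$, the others have type $G_e$, and $\Gamma_W\setminus\bigcup_i\epsilon_i$ is connected.

The group $G$ has free subgroups of finite index and arbitrarily large rank. So there is a transitive $G$-set $Z$ whose edges are all free, and whose graph has first Betti number at least $2D|E|$. Outside a maximal subtree of $\Gamma_Z$, we may choose $2D$ edges lying over the same $e_0\in E$.

Let $Y_0,\dots,Y_{D-1}$ be given by Lemma \ref{adapt}, with $F=F_0$ for $Y_0$ and $F=G_e$ for the others. In the disjoint union of $Z$ and the $Y_i$'s, switch each of the $2D$ edges $\epsilon_i^\pm$ with a different chosen edge of $Z$. Call the result $W$. Every component of $\Gamma_{Y_i}\setminus(\epsilon_i\cup\epsilon_i^+\cup\epsilon_i^-)$ contains an endpoint of $\epsilon_i^+$ or $\epsilon_i^-$, and in $\Gamma_W$ these endpoints are joined to the maximal subtree of $\Gamma_Z$. So $W$ is as required.

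$\bullet$ Given a large $n$, write $n=|W|+mD+j$ with $0\le j<D$. By Lemma \ref{std}, there are at least $m!^{b-1}$ subgroups $H\subset H_0$ which are preimages of subgroups of index $m$ in $\pi_1(H_0\backslash T)$. They give at least $m!^{b-1}/n$ non-isomorphic $G$-sets $X=G/H$ of size $mD$. Each $H$ contains the elements of $H_0$ which fix a vertex, so $H\cap G_e=F_0$, and $X$ has an edge of type $F_0$ over $e$.

Take the disjoint union of $W$, $X$, and $j$ one-point $G$-sets. Switch $\epsilon_1,\dots,\epsilon_j$ with the edges over $e$ of the one-point sets, and then switch $\epsilon_0$ with an edge of $X$ of type $F_0$. The result $X'$ has size $n$. It is transitive, because $\Gamma_W\setminus\bigcup_i\epsilon_i$ is connected, and each piece of the other graphs is joined to it by a switched edge.

To recover $X$ from $X'$, it is enough to know the ordered pair of points used in the last switch. So at most $n^2$ isomorphism classes of sets $X$ give the same class $X'$, and $a_n(G)\ge m!^{b-1}/n^3$. Since $m=n/D+O(1)$ and $b-1=\alpha D$, this is $n^{\alpha n}e^{O(n)}$.
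\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We return to the notation of Subsection \ref{quot}. By Lemmas \ref{bar} and \ref{lp}, the number $\alpha=\alpha(G)=\alpha(\ov G)$ is rational. Propositions \ref{upper} and \ref{lower} give $a_n(\ov G)=n^{\alpha n}e^{O(n)}$, and this is $n!^\alpha e^{O(n)}$.

The upper bound of Proposition \ref{upper} holds for all indices, so Lemma \ref{bar} yields
$$a_n(G)-a_n(\ov G)\le n^{\alpha n/2}e^{O(n)}.$$
This is negligible compared with $a_n(\ov G)$.

Every $H$ of index $n$ satisfies $\beta(H)\le\alpha n+1$. Among those which come from $\ov G$, at most $C^nn^{(\alpha-\varepsilon)n}$ have $\beta(H)-1\le(\alpha-\varepsilon)n$, by Proposition \ref{upper}. Thus $\beta(H)/n\to\alpha$ in probability. Finally, the vertex stabilizers of $H$ are commensurable, so they all span the same subspace of $H_1(H;\Q)$. It has dimension at most $d$ and codimension $\beta(H)$, so $\beta(H)\le b_1(H)\le\beta(H)+d$.
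\end{proof}

\section{Computing the exponent}

By Lemmas \ref{bar} and \ref{lp}, computing $\alpha(G)$ for a large GBS$_d$ group amounts to finding a saturated family. The difficulty is to recognize that the local indices cannot be increased.

\begin{thm}\label{algo}
There is an algorithm which, given a finite graph of groups with all vertex and edge groups $\Z^d$, finds a saturated family. If $G$ is large, it computes $\alpha(G)$.
\end{thm}

\begin{proof}
Let $A_e$ be the matrix of the inclusion $G_e\to G_{o(e)}$. Consider an oriented edge $e_1$ with origin $v$, and a subgroup $L\subset G_v$ which contains $G_{e_1}$ and has index a power of a prime $p$. There are finitely many such pairs $(e_1,L)$ with $L\ne G_v$. We claim that one may decide whether some compatible family has $N_v\subset L$.

Replacing each $G_w/N_w$ by its $p$-primary part preserves compatibility and the inclusion $N_v\subset L$. So we may restrict to families in which all indices are powers of $p$. Tensoring with the $p$-adic integers identifies the subgroups of $p$-power index in $\Z^d$ with the submodules $M\Z_p^d$, where $M$ is a matrix over $\Z_p$ with $\det M\ne0$. This identification commutes with taking preimages under $A_e$.

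The question is therefore whether there exist such matrices $M_w$, for $w\in V$, with $M_v\Z_p^d\subset L\otimes\Z_p$ and
$$\forall z\in\Z_p^d\qquad A_ez\in M_{o(e)}\Z_p^d\iff A_{\bar e}z\in M_{o(\bar e)}\Z_p^d$$
for every $e$. This is a first-order sentence about the ring $\Z_p$, with integer coefficients. The first-order theory of $\Z_p$ is decidable, by the theorem of Ax-Kochen and Ershov \cite{AK,Er}, so the claim holds.

For each pair with a positive answer, find a suitable family by enumeration. Let $\cn$ be the intersection of these families (with $N_v=G_v$ if there are none). If $\cn'$ is any compatible family, $G_{e_1}N'_v$ is an intersection of subgroups $L$ of prime power index, and each of them gives a positive answer. So $G_{e_1}N_v\subset G_{e_1}N'_v$, and $\cn$ is saturated.
\end{proof}

For $d=1$ there is a direct procedure. Write $G_v=\langle z_v\rangle$, and let the \emph{label} $\lambda_e>0$ be the index of $G_e$ in $G_{o(e)}$. A family $N_v=\langle z_v^{m_v}\rangle$ is described by positive \emph{weights} $m_v$. Its local indices are $\gcd(m_{o(e)},\lambda_e)$, and it is compatible if and only if the numbers
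$$m_e=\frac{m_{o(e)}}{\gcd(m_{o(e)},\lambda_e)}$$
satisfy $m_e=m_{\bar e}$. We then define the \emph{residual labels} $\lambda'_e=\lambda_e/\gcd(m_{o(e)},\lambda_e)$. Note that $\lambda'_e$ is coprime to $m_e$.

Let $p$ be a prime. Following \cite{Le}, we call a non-empty connected subgraph $P$ a \emph{$p$-plateau} if, among the oriented edges with origin in $P$, those lying in $P$ are exactly those whose label is prime to $p$. It is \emph{proper} if $P\ne\Gamma$. The next proposition rests on the arguments used in Section 6 of \cite{Le} to construct and remove plateaux.

\begin{prop}\label{weights}
Let $\Gamma$ be minimal, with $d=1$ and $G$ large. Start with all weights equal to $1$. As long as the residual labels have a proper $p$-plateau $P$ for some $p$, multiply by $p$ the weights of the vertices of $P$. This process stops, the final weights are saturated, and $\ov G$ is obtained from $G$ by adding the relations $z_v^{m_v}=1$.
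\end{prop}

\begin{proof}
Consider one step, and an edge $e$ with origin in $P$. If $e\subset P$, then $m_e$ is multiplied by $p$ and $\lambda'_e$ is unchanged. Otherwise $m_e$ is unchanged and $\lambda'_e$ is divided by $p$. So the weights remain compatible. Since $P$ is proper, the second case occurs for some $e$. The product of the residual labels therefore decreases, and the process stops.

Suppose that the final weights are not saturated. Then there are compatible weights $k_vm_v$ with a larger local index. The subgroups $\langle z_v^{m_v}\rangle$ form a graph of groups with labels $\lambda'_e$, so the weights $k_v$ are compatible for these labels. Moreover, some prime $p$ divides both $k_{o(e_1)}$ and $\lambda'_{e_1}$, for some $e_1$.

Let $p^s$, with $s\ge1$, be the largest power of $p$ dividing some $k_v$. If $p^s\mid k_{o(e)}$ and $p\nmid\lambda'_e$, then $p^s$ divides $k_e=k_{\bar e}$. By maximality of $s$, this forces $p^s\mid k_{o(\bar e)}$ and $p\nmid\lambda'_{\bar e}$. So the vertices $v$ with $p^s\mid k_v$, together with the edges $e$ issuing from them with $p\nmid\lambda'_e$, form a subgraph whose components are $p$-plateaux. They do not contain $e_1$, so they are proper. This contradicts the fact that the process has stopped.

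It remains to see that $G_\cn$ acts faithfully on $T_\cn$. The order of the kernel divides every $m_e$. If a prime $p$ was never used, it divides no $m_e$. Otherwise consider the last step using $p$, and an edge $e\not\subset P$ with origin in $P$. Before that step $p$ divides $\lambda'_e$, so it does not divide $m_e$, and this remains true afterwards. The kernel is thus trivial.
\end{proof}

\begin{cor}\label{equiv}
Suppose that the final weights satisfy $m_e=1$ for every edge. If $b$ is the first Betti number of $\Gamma$, then
$$a_n(G)\sim n\cdot n!^{\,b-1}\prod_{v\in V}|\Hom(\Z/m_v\Z,S_n)|.$$
\end{cor}

\begin{proof}
The group $\ov G$ is the free product of $F_b$ and the groups $\Z/m_v\Z$, and it is not virtually cyclic. For such free products, M\"uller \cite{Mu} proved that $a_n(\ov G)\sim|\Hom(\ov G,S_n)|/(n-1)!$. Now apply Theorem \ref{sharp}.
\end{proof}

For $BS(k,l)$ with $\gcd(k,l)>1$, the final weight is $\gcd(k,l)$ and we recover Kelley's equivalent. For the groups of \cite{BP}, take for $\Gamma$ a star with central group $\langle x_1^{p_1}\rangle$. The final weights are $1$ at the centre and $p_i$ at the terminal vertices.

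\begin{example}\label{tri}
The graph of $G_2$ is a triangle. Its edges $ab$, $ca$, $bc$ are plateaux for the primes $2,3,5$ respectively. The final weights are $6,10,15$ at $a,b,c$, and the groups of these three edges in $\ov G$ have orders $2,3,5$.

We solve the program of Lemma \ref{lp}. For $p\in\{2,3,5\}$, let $u_p=1-1/p$, and let $y_p$ be the proportion of points moved by the edge group of order $p$. Let $y_{pq}$ be the proportion of points with trivial stabilizer in the vertex group of order $pq$. Then $y_{pq}\ge\max(0,y_p+y_q-1)$, and the function to be maximized is
$$\Phi=\sum_pu_py_p-\sum_{p<q}u_pu_qy_{pq}.$$
The solution $y_p=1/2$, $y_{pq}=0$ gives $\Phi=59/60$.

For the converse, set $\theta_{23}=11/60$, $\theta_{25}=19/60$, $\theta_{35}=29/60$. One has $\theta_{pq}\le u_pu_q$, and $u_p$ is the sum of the two $\theta$'s involving $p$. Therefore
$$\Phi\le\sum_{p<q}\theta_{pq}(y_p+y_q-y_{pq})\le\sum_{p<q}\theta_{pq}=\frac{59}{60},$$
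and $a_n(G_2)=n!^{59/60}e^{O(n)}$.

Looking at one prime at a time, one sees that any compatible weights are a constant multiple of the weights obtained by using some of the three plateaux once. These eight choices correspond to $y_p\in\{0,1\}$. The best of them gives $\Phi=14/15$, and multiplying the weights by $k$ divides the Euler characteristic by $k$. So every quotient $(G_2)_\cn$ has Euler characteristic at least $-14/15$.
\end{example}

We end with the GBS groups which are not large. By \cite{Me,Le}, they are cyclic or represented by a circle. Orient the circle, and let $\lambda^+$, $\lambda^-$ be the products of the labels of the positively and negatively oriented edges. The determinant of (\ref{pres}) is $\lambda^+\pm t^{\pm1}\lambda^-$ up to a unit, so $G$ fails to be large exactly when $\lambda^+$ and $\lambda^-$ are coprime.

\begin{prop}\label{gel}
If $G$ is a GBS group represented by a circle, and $\gcd(\lambda^+,\lambda^-)=1$, then $a_n(G)$ is the sum of the divisors of $n$ which are coprime to $\lambda^+\lambda^-$.
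\end{prop}

\begin{proof}
By Lemma \ref{circle}, all local indices are $1$. The compatible weights are thus the constant weights $m$ coprime to $\lambda^+\lambda^-$, and $G_\cn=\Z/m\Z\rtimes\Z$. Choose $m$ so that all subgroups of index $n$ come from this quotient, and so that it is divisible by every divisor of $n$ coprime to $\lambda^+\lambda^-$.

A subgroup of index $n$ meets $\Z/m\Z$ in its subgroup of index $k$, for some $k$ dividing $m$ and $n$, and it projects onto $(n/k)\Z$. For each such $k$ there are exactly $k$ subgroups, one for each coset lying over the generator of $(n/k)\Z$.
\end{proof}

\end{document}
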